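\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\wind}{wind}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Maximal Blaschke products and linear extremal problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} We study linear extremal problems for bounded analytic functions with a prescribed, possibly infinite, set of critical points. On a finite bordered Riemann surface the solution is unique, and the nonconstant solutions are exactly the maximal Blaschke products with finitely many additional critical points. This extends a theorem of Kraus and Roth and answers their questions about multiply connected domains. In the disk we find the sharp number of additional critical points for coefficient problems, and we treat invariant subspaces of a Bergman space in place of critical sets. We also construct an infinitely connected plane domain in which uniqueness fails.
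\end{quote}

\section{Introduction and Results}

Let $\Omega$ be the interior of a compact bordered Riemann surface with nonempty border $\Gamma$. Up to conformal equivalence, this includes the unit disk $\D$ and all finitely connected plane domains without point boundary components. Discrete subsets of $\Omega$ are counted with multiplicities: $\cC(a)$ is the multiplicity of $a$ in $\cC$, $|\cC|$ is the total number of points, and $\cC+\cE$ is the union with multiplicities added. We write $\crit f$ for the zero set of $df$, and call it an $H^\infty(\Omega)$ critical set if $f$ is bounded and nonconstant. Put
\[
\cF_\cC:=\{f\in H^\infty(\Omega): df\text{ vanishes on }\cC\},\qquad
\cB_\cC:=\{f\in\cF_\cC:\|f\|_\infty\le1\}.
\]
We always assume that $\cF_\cC$ contains a nonconstant function.

Kraus and Roth \cite[Theorem 1.1]{KR} considered an $H^\infty(\D)$ critical set $\cC$ with $N=\cC(0)$. They proved that exactly one function maximizes $\Re f^{(N+1)}(0)$ over $\cB_\cC$, and that it is an indestructible Blaschke product with critical set $\cC$. Its postcompositions with automorphisms of $\D$ are the \emph{maximal Blaschke products} with critical set $\cC$. We call $F:\Omega\to\D$ a maximal Blaschke product on $\Omega$ if $F\circ\pi$ is one on $\D$, where $\pi:\D\to\Omega$ is the universal covering.

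A linear functional $L$ is \emph{admissible} if $L(f)=\int_Kf\,d\mu$, where $\mu$ is a complex measure on a compact set $K\subset\Omega$ with $\Omega\setminus K$ connected. Every finite linear combination of values and derivatives at points of $\Omega$ is admissible. On $\D$, so is every functional that is continuous for locally uniform convergence.

\begin{theorem}\label{main}
{\rm(a)} Let $L$ be admissible and not identically zero on $\cF_\cC$. Then the extremal problem
\begin{equation}\label{ex}
\max\{\Re L(f):f\in\cB_\cC\}
\end{equation}
has exactly one solution $F$. Either $F$ is a unimodular constant, or $F$ is a maximal Blaschke product with $\crit F=\cC+\cE$ for a finite set $\cE$.

{\rm(b)} Conversely, every function of one of these two kinds solves \eqref{ex} for some such $L$.
\end{theorem}

In \cite[Section 4]{KR} it is asked what happens to the derivative problem in a multiply connected domain, and whether its solutions continue analytically there. Theorem \ref{main} answers both questions.

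\begin{corollary}[Finitely connected domains]\label{cor}
Let $\Omega\ni0$ be a plane domain of connectivity $n<\infty$ without point boundary components, let $\cC$ be an $H^\infty(\Omega)$ critical set and $N=\cC(0)$. Exactly one function $F$ maximizes $\Re f^{(N+1)}(0)$ over $\cB_\cC$. It is a maximal Blaschke product with $F(0)=0$ and $\crit F=\cC+\cE$, where $\cE$ is finite. If $\cC$ is finite, then $F$ is a proper map of degree $|\cC|+|\cE|+2-n$. If $\Omega$ is bounded by disjoint analytic Jordan curves, then $F$ continues analytically across $\partial\Omega\setminus\overline\cC$.
\end{corollary}

\begin{remark}[Earlier work]
(a) For $\cC=\emptyset$ the function in Corollary \ref{cor} is the Ahlfors map \cite{A47,A50,Gara}. It has $2n-2$ critical points, so $\cE$ cannot be dispensed with. For finite $\cC$, Theorem \ref{main} is within reach of the classical duality method, see \cite{A50,Hej,Read}. However, the bound for $|\cE|$ obtained by counting zeros of the dual extremal grows with $|\cC|$, and does not survive the passage to infinite sets.

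(b) The derivative problem on $\D$ goes back to Nehari \cite{Neh} and Heins \cite{Hei}. That the functions involved are Blaschke products is due to Kraus \cite{Kra}; see \cite{KMR} for recent developments. To our knowledge, neither general functionals nor multiply connected domains have been treated for infinite $\cC$.
\end{remark}

For coefficient problems in the disk, the number of additional critical points can be determined exactly. It does not depend on $\cC$.

\begin{theorem}[Coefficient problems]\label{coef}
Let $\Omega=\D$, $N=\cC(0)$ and $k\ge0$. For $F\in\cB_\cC$ the following are equivalent.
\begin{itemize}
\item[(a)] $F$ solves \eqref{ex} for a functional
\begin{equation}\label{jet}
L(f)=b_0f(0)+\sum_{j=1}^{k+1}b_jf^{(N+j)}(0),\qquad(b_0,\dots,b_{k+1})\ne0.
\end{equation}
\item[(b)] No other function in $\cB_\cC$ has the same Taylor polynomial of degree $N+k+1$ at $0$ as $F$.
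\item[(c)] $F$ is a unimodular constant, or a maximal Blaschke product with $\crit F=\cC+\cE$ and $|\cE|\le k$.
\end{itemize}
\end{theorem}

The case $k=0$ contains the theorem of Kraus and Roth. The case $\cC=\emptyset$ is the Carath\'eodory--Schur description of the boundary of the coefficient body by finite Blaschke products.

Ivrii \cite{I1,I2} has replaced critical sets by invariant subspaces of the Bergman space $A^2_1$, which consists of the analytic functions $H$ with $\iint_\D|H|^2(1-|z|^2)\,dA<\infty$. He showed that the invariant subspace $[H]$ generated by $H\ne0$ is also generated by the derivative of an essentially unique inner function. Suitably normalized, this function solves the corresponding derivative problem. Combining his results with our method, we can treat all functionals.

\begin{theorem}[Invariant subspaces]\label{inv}
Let $M\ne\{0\}$ be a closed subspace of $A^2_1$ with $zM\subset M$, and let $\cB_M:=\{f\in H^\infty(\D):\|f\|_\infty\le1,\ f'\in M\}$. If $L$ is admissible and not identically zero on $\cB_M$, then $\Re L$ attains its maximum over $\cB_M$ at exactly one function $F$, and $F$ is inner. If $F$ is nonconstant and $M$ is singly generated, then $[F']=BM$ for a finite Blaschke product $B$.
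\end{theorem}

For $\cC=\emptyset$, the derivative problem has a unique solution in \emph{every} plane domain that carries nonconstant bounded analytic functions (Havinson \cite{Hav}; see also \cite{Fi,Hej}). One might expect the same with prescribed critical points. This is false.

\begin{theorem}[Failure of uniqueness]\label{counter}
There are a plane domain $\Omega\ni0$ and an $H^\infty(\Omega)$ critical set $\cC\not\ni0$ such that two different functions maximize $\Re f'(0)$ over $\cB_\cC$.
\end{theorem}

Our main tool is a harmonic mapping built from an extremal function and its dual differential. The argument principle for this mapping counts the additional critical points, while the prescribed ones cancel against its poles. Section 2 turns this into a uniform bound for finite sets $\cC$. Theorems \ref{main}, \ref{coef} and \ref{inv} are proved in Section 3, and Theorem \ref{counter} in Section 4. Section 5 contains remarks and open problems.

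\section{Auxiliary results}

For analytic $f:\Omega\to\D$ let $\lambda_f:=|df|/(1-|f|^2)$. If $f$ is nonconstant, this is a conformal pseudometric with curvature $-4$ and zero set $\crit f$. All zeros of pseudometrics below are isolated and of integer order. We use two facts on $\D$, see \cite[Theorems 2.2 and 2.5, Remark 2.6, Corollary 3.1]{KR}.
\begin{itemize}
\item (Liouville) Every pseudometric of curvature $-4$ equals $\lambda_f$ for some $f$, which is unique up to postcomposition with an automorphism.
\item For an $H^\infty(\D)$ critical set $\cC$ there is a largest pseudometric of curvature $\le-4$ vanishing on $\cC$. It has curvature $-4$ and zero set $\cC$. It equals $\lambda_F$ precisely when $F$ is a maximal Blaschke product with critical set $\cC$.
\end{itemize}
If $F:\Omega\to\D$ is nonconstant, the largest pseudometric for $\crit(F\circ\pi)$ is invariant under deck transformations. It descends to a pseudometric $\lambda_F^*\ge\lambda_F$ on $\Omega$ with zero set $\crit F$, and $F$ is a maximal Blaschke product if and only if $\lambda_F=\lambda_F^*$.

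A \emph{collar} is an annulus $\{\rho<|z|<1\}$ in $\Omega$, with conformal coordinate $z$, such that $|z|=1$ is a component of $\Gamma$. For a finite set $\cE$, let $G_\cE$ be the sum of the Green functions of $\Omega$ with poles at the points of $\cE$. The first part of the next lemma is a variant of Nehari's lemma.

\begin{lemma}\label{metric}
Let $\lambda$ be a pseudometric of curvature $-4$ on $\Omega$, let $F:\Omega\to\D$ be nonconstant and let $\cE$ be finite.
\begin{itemize}
\item[(a)] If $F$ is analytic on $\overline\Omega$, $|F|=1$ on $\Gamma$, $\crit F=\cC+\cE$ and $\lambda$ vanishes on $\cC$, then $\lambda\le e^{G_\cE}\lambda_F$.
\item[(b)] If $\lambda$ has zero set $\crit F$ and $\lambda_F\le\lambda\le e^{G_\cE}\lambda_F$, then $\lambda=\lambda_F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $u=\log(\lambda/\lambda_F)-G_\cE$ is locally bounded above. Where it is positive, $\Delta u=4(\lambda^2-\lambda_F^2)>0$ outside a discrete set. So $u^+$ extends to a subharmonic function. In a collar, Ahlfors' lemma bounds $\lambda$ by the hyperbolic metric of the collar. This metric and $\lambda_F$ are both asymptotic to $|dz|/(1-|z|^2)$ as $|z|\to1$. Hence $u^+\to0$ at $\Gamma$, and $u^+=0$.

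(b) The function $\log(\lambda/\lambda_F)$ is continuous, nonnegative and subharmonic, and tends to $0$ at $\Gamma$.
\end{proof}

By attaching annuli along $\Gamma$ we embed $\overline\Omega$ in an open Riemann surface $S$. We use the theorems of Behnke and Stein \cite{BS} on $S$: Runge approximation, the existence of holomorphic differentials with prescribed periods, and the existence of a Cauchy kernel $k(q,p)\,dq$. This kernel is holomorphic in both variables off the diagonal, where it has a simple pole of residue $1$. For plane domains it is $dq/(q-p)$.

The following lemma is the classical duality argument, adapted to finitely many critical points.

\begin{lemma}\label{dual}
Let $\cC$ be finite, let $L(f)=\int_Kf\,d\mu$ be admissible with norm $\ell>0$ on $\cF_\cC$, and let $F$ solve \eqref{ex}. Then there is a meromorphic differential $\omega\not\equiv0$ on $\overline\Omega\setminus K$ with the following properties.
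\begin{itemize}
\item[(a)] $F$ and $\omega$ are analytic on $\Gamma$. Along $\Gamma$ we have $|F|=1$ and $F\omega\ge0$, and $\int_\Gamma F\omega=\ell$.
\item[(b)] The poles of $\omega$ are points $c\in\cC$ and have order at most $\cC(c)+1$. The residues of $\omega$, $F\omega$ and $F^2\omega$ at these points vanish.
\item[(c)] Let $\psi$ be meromorphic on $\overline\Omega$ with a single pole $p\in\Omega\setminus(K\cup\cC)$, which is simple and has residue $1$ in a coordinate $z$. If $d\psi$ vanishes on $\cC$, then
\[
\int_\Gamma\psi\,\omega=\int_K\psi\,d\mu+2\pi i\,\frac{\omega}{dz}(p).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $A(\Omega)$ be the algebra of analytic functions continuous on $\overline\Omega$. By the Hahn--Banach theorem, $L$ is represented on $\cF_\cC\cap A(\Omega)$ by a measure $\nu$ on $\Gamma$ with $\|\nu\|\le\ell$. This subspace of $A(\Omega)$ is the common kernel of finitely many functionals, so there are constants $a_{c,j}$ with
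\[
\int_\Gamma f\,d\nu=T(f):=\int_Kf\,d\mu+\sum_{c}\sum_{j=1}^{\cC(c)}a_{c,j}f^{(j)}(c),\qquad f\in A(\Omega).
\]
Let $\omega_0$ be the result of applying $T$ to $(2\pi i)^{-1}k(q,p)\,dq$ in the variable $p$. By Cauchy's formula, $\nu-\omega_0|_\Gamma$ annihilates $A(\Omega)$. By the F. and M. Riesz theorem for bordered surfaces \cite{Read,Roy}, it is therefore the boundary value of a holomorphic differential $\omega_1$ on $\Omega$ of Hardy class $H^1$. Put $\omega=\omega_0+\omega_1$.

If $V\Subset\Omega$ is a smoothly bounded, possibly disconnected neighborhood of $K\cup\cC$, then $\int_{\partial V}f\omega=T(f)$ for every $f$ analytic on $\overline V$. This gives (b), and it gives (c) once (a) is known. It also gives
\[
\ell=L(F)=\int_\Gamma F\omega\le\int_\Gamma|\omega|=\|\nu\|\le\ell .
\]
Thus $F\omega=|\omega|$ a.e.\ on $\Gamma$. As $\omega\not\equiv0$ and $\Omega\setminus K$ is connected, the boundary values of $\omega$ are nonzero a.e. So $|F|=1$ a.e.

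The differential $F\omega$ is of class $H^1$ near $\Gamma$ and real along $\Gamma$, so it continues analytically. In a half-disk at a point of $\Gamma$, the inner factor of $F$ divides that of $F\omega/dz$, and the outer factor of $F$ has modulus $1$ on the border. Both factors therefore continue across the border \cite[Section II.6]{Gar}. Hence so do $F$ and $\omega$.
\end{proof}

Suppose that $F$ in Lemma \ref{dual} is nonconstant, and write $\crit F=\cC+\cE$. Fix a collar $A$ disjoint from $K$. Along $\Gamma$ we have $\overline{F^2\omega}=\overline F\,F\omega=\omega$. Together with Lemma \ref{dual}(b), this shows that
\begin{equation}\label{y}
dy=\omega-\overline{F^2\omega},\qquad y=0\ \text{ on }|z|=1,
\end{equation}
defines a single-valued harmonic mapping $y$ on $A$, with poles at the poles of $\omega$. Up to normalization, $y$ is the horizontal projection of a maximal surface in Lorentz space with Gauss map $F$; compare the conelike singularities in \cite{FLS}. We apply to it the argument principle for harmonic mappings, cf.\ \cite{DHL}. Let $\wind_r$ denote the winding number about $0$ along $|z|=r$.

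\begin{lemma}\label{count}
If $|z|=r$ is a circle in $A$ on which $F'$ and $y$ do not vanish, then
\[
\sum_{r<|a|<1}\cE(a)\le-\wind_r(zF'y).
\]
\end{lemma}

\begin{proof}
If $\omega$ has order $s\ne-1$ at $a$, then for some $\alpha\ne0$
\begin{equation}\label{local}
y(z)=\text{const}+\alpha(z-a)^{s+1}-\overline{F(a)^2\alpha(z-a)^{s+1}}+o(|z-a|^{s+1}).
\end{equation}
Since $|F(a)|<1$, the zeros of $y$ are isolated and have positive index. A pole of $y$ has index $s+1\ge-\cC(a)$. Hence $F'y$ has index at least $\cE(a)$ at every $a\in A$.

Choose $r_0\in(r,1)$ such that $FF'\ne0$ for $r_0\le|z|\le1$ and $y\ne0$ for $|z|=r_0$. It remains to show that $\wind_{r_0}(zF'y)\le0$. For $\eps>0$ and $r_0\le|z|\le1$, the function
\[
y_\eps:=y+i\eps\,\frac{1-|F|^2}{F}
\]
satisfies \eqref{y} with $\omega_\eps:=\omega+\eps\,dF/(iF^2)$ in place of $\omega$. On $|z|=1$ we have $zF'/F=|F'|>0$, so $F\omega_\eps=w\,d\theta$ with $w>0$. By \eqref{y}, the radial derivative of $y_\eps$ there is $-2i\overline Fw$. Thus $zF'y_\eps/(1-|z|)\to2i|F'|w$ uniformly as $|z|\to1$, and $zF'y_\eps$ has winding number $0$ on circles close to $|z|=1$. The zeros of $y_\eps$ have positive index, and there are no poles. For small $\eps$ it follows that
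\[
\wind_{r_0}(zF'y)=\wind_{r_0}(zF'y_\eps)\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{bound}
Let $\cC_n$ be finite sets, and let $L_n$ be admissible functionals given by measures $\mu_n$ on a fixed $K$ with $\sup_n\|\mu_n\|<\infty$. Suppose that the norms $\ell_n$ of $L_n$ on $\cF_{\cC_n}$ are bounded away from $0$. Let $F_n$ be nonconstant solutions of \eqref{ex} for $L_n$ and $\cC_n$, and suppose that $F_n$ converges locally uniformly to a nonconstant $F$. If $\crit F_n=\cC_n+\cE_n$, then $\sup_n|\cE_n|<\infty$.
\end{proposition}

\begin{proof}
Let $\omega_n$ be the differentials from Lemma \ref{dual}, and let $\Omega':=\Omega\setminus(K\cup\crit F)$, a connected open set.

\emph{Step 1: the $\omega_n$ are eventually bounded near each point of $\Omega'$.} Let $U'\Subset U\Subset\Omega'$ be concentric coordinate disks. For large $n$, the derivatives $F_n'$ are bounded away from $0$ on $U$; in particular $\cC_n$ misses $U$. Choose closed curves $c_1,\dots,c_b$ in $\Omega\setminus\overline U$ that form a homology basis of $\Omega$.

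There are analytic functions $h_1,\dots,h_b$ on $S$ such that the matrix $(\int_{c_i}h_j\,dF)$ is invertible. Otherwise some $(a_i)\ne0$ satisfies $\sum a_i\int_{c_i}h\,dF=0$ for all $h$ analytic on $S$. By Runge's theorem the same holds for all $h$ analytic near $\Sigma$, where the compact set $\Sigma$ is $\Omega$ with thin collars removed. Take a holomorphic differential $\tau$ on $S$ with periods $\overline{a_i}$. After subtracting an exact differential, we may assume that $\tau$ vanishes on $\Sigma\cap\crit F$. Then $h=\tau/dF$ gives $\sum|a_i|^2=0$, a contradiction.

For $p\in U'$, the Cauchy kernel and its derivative provide meromorphic functions $k_1,k_2$ on $S$ whose only pole is $p$, with principal parts $(z-p)^{-1}$ and $(z-p)^{-2}$. They are bounded, together with their differentials, on $\overline\Omega\setminus U$, uniformly in $p$. Put
\[
g:=-\frac{k_2}{F_n'(p)}+\frac{F_n''(p)}{F_n'(p)^2}\,k_1+\sum_j\beta_jh_j .
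\]
Then $g\,dF_n$ has principal part $-(z-p)^{-2}dz$ at $p$. Since $F_n\to F$, for large $n$ we can choose the $\beta_j$, bounded independently of $n$ and $p$, such that all periods of $g\,dF_n$ vanish. Its primitive
\[
\psi=gF_n-\int F_n\,dg
\]
satisfies the hypotheses of Lemma \ref{dual}(c) for $\cC_n$. We integrate from a fixed base point along paths of bounded length in $\overline\Omega\setminus U$. Since $|F_n|\le1$, this gives $|\psi|\le m$ on $\Gamma\cup K$, with $m$ independent of $n$ and $p$. Hence
\[
2\pi\Big|\frac{\omega_n}{dz}(p)\Big|\le m(\ell_n+\|\mu_n\|)\le2m\|\mu_n\|.
\]

\emph{Step 2: the limit is not zero.} Suppose that the proposition fails. After passing to a subsequence, $|\cE_n|\to\infty$ and $\omega_n\to\omega$ locally uniformly in $\Omega'$. Fix disjoint collars missing $K$, one for each component of $\Gamma$, and in each of them a circle missing $\crit F$. By Lemma \ref{dual}(a) and (b), the integral of $F_n\omega_n$ over the union of these circles is $\ell_n$. So $\omega\not\equiv0$.

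\emph{Step 3: the winding numbers are bounded.} In one of the collars, let $y_n$ be the mapping \eqref{y}. Fix a closed annulus $\{r_1\le|z|\le r_2\}\subset\Omega'$ and a point $z_0$ in it. On this annulus $y_n-y_n(z_0)$ converges uniformly. Passing to a subsequence, we have one of two cases.

If $y_n(z_0)\to\infty$, then $\wind_ry_n=0$ for $r_1<r<r_2$ and large $n$. Otherwise $y_n\to y$ with $dy=\omega-\overline{F^2\omega}$. By \eqref{local} the zeros of $y$ are isolated, so we can choose $r\in(r_1,r_2)$ with $y\ne0$ on $|z|=r$. In both cases $\wind_r(zF_n'y_n)$ is eventually constant. By Lemma \ref{count}, the number of points of $\cE_n$ in $r<|z|<1$ is bounded.

We do this in every collar. What remains of $\Omega$ is compact, and there Hurwitz's theorem bounds the number of critical points of $F_n$. This contradicts $|\cE_n|\to\infty$.
\end{proof}

In the situation of Proposition \ref{bound}, we may pass to a subsequence along which $|\cE_n|$ is constant and the points of $\cE_n$ converge in $\overline\Omega$. If $\cE$ consists of the limits that lie in $\Omega$, then
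\begin{equation}\label{green}
G_{\cE_n}\to G_\cE\quad\text{on }\Omega\setminus\cE .
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

{\bf Proof of Theorem \ref{main}.} (a) Solutions exist by Montel's theorem. Let $\ell>0$ be the maximum in \eqref{ex}. A constant solution is clearly unimodular. Let $F$ be any nonconstant solution.

We first approximate this particular $F$ by solutions of finite problems. Add to $K$ a closed coordinate disk $K_0\subset\Omega\setminus K$; the complement stays connected. Let $\sigma$ be a positive multiple of area measure on $K_0$ with $\sigma(K_0)<\ell/4$, and put
\begin{equation}\label{pen}
P(f):=\Re L(f)-\int_{K_0}|f-F|^2\,d\sigma .
\end{equation}
Let $\cC_n$ be finite sets increasing to $\cC$, and let $F_n$ maximize $P$ over $\cB_{\cC_n}$. Then $P(F_n)\ge P(F)=\ell$. Every limit function $f$ of $(F_n)$ lies in $\cB_\cC$ and satisfies $P(f)\ge\ell$, which forces $f=F$. So $F_n\to F$. Differentiating $P$ along segments in $\cB_{\cC_n}$ shows that $F_n$ solves \eqref{ex} for $\cC_n$ and
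\[
L_n(f):=L(f)-2\int_{K_0}f\,\overline{(F_n-F)}\,d\sigma .
\]
Moreover $\Re L_n(F_n)\ge\ell-4\sigma(K_0)>0$.

Proposition \ref{bound} therefore applies, and we pass to a subsequence satisfying \eqref{green}. By Hurwitz's theorem, $\crit F=\cC+\cE$. The pseudometric $\lambda_F^*$ vanishes on $\cC_n$, so $\lambda_F^*\le e^{G_{\cE_n}}\lambda_{F_n}$ by Lemma \ref{metric}(a). In the limit,
\[
\lambda_F\le\lambda_F^*\le e^{G_\cE}\lambda_F .
\]
By Lemma \ref{metric}(b), $F$ is a maximal Blaschke product.

In particular, every solution lifts to an inner function on $\D$. The mean of two solutions is a solution, and the mean of two different inner functions is not inner. Hence the solution is unique.

(b) A unimodular constant $\eta$ solves \eqref{ex} for $L(f)=\overline\eta f(p)$. Let $F$ be a maximal Blaschke product with $\crit F=\cC+\cE$ and $\cE$ finite, and choose $p$ with $F'(p)\ne0$. For $f\in\cB_{\cC+\cE}$ and $0\le t<1$ we have $\lambda_{F+t(f-F)}(p)\le\lambda_F(p)$. Differentiating the logarithm at $t=0$ gives $\Re L_0(f)\le\Re L_0(F)$, where
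\[
L_0(f):=\frac{f'(p)}{F'(p)}+\frac{2\,\overline{F(p)}\,f(p)}{1-|F(p)|^2},\qquad L_0(F)>0 .
\]
Let $L$ be a norm-preserving extension of $L_0$ from $\cF_{\cC+\cE}$ to $\cF_\cC$. On $\cF_\cC$, the difference $L-L_0$ is a linear combination of derivatives at points of $\cE$. So $L$ is admissible, and $F$ solves \eqref{ex}. \qed

\medskip
{\bf Proof of Corollary \ref{cor}.} We may assume that $\Omega$ is bounded by analytic curves. The functional $f^{(N+1)}(0)$ kills constants but does not vanish on $\cF_\cC$, so Theorem \ref{main} yields a unique, nonconstant $F$. If $F(0)\ne0$, an automorphism of $\D$ taking $F(0)$ to $0$ would increase $|F^{(N+1)}(0)|$. For finite $\cC$, the map $F$ is proper by Lemma \ref{dual}, and the Riemann--Hurwitz formula gives its degree.

Let $\xi\in\partial\Omega\setminus\overline\cC$. The covering $\pi$ extends conformally to a neighborhood of some $\zeta\in\partial\D$ with $\pi(\zeta)=\xi$. Since $\cE$ is finite, $\zeta$ is not a limit point of $\crit(F\circ\pi)$. A maximal Blaschke product on $\D$ continues analytically across every such point \cite[Theorem 1.4]{KR}. \qed

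\subsection{Proof of Theorem \ref{coef}}

Let $J(f):=(f(0),f^{(N+1)}(0),\dots,f^{(N+k+1)}(0))$. Suppose $f\in\cF_\cC$ is nonconstant and $f'$ has order $m$ at $0$. The primitives of $z^{j-m}f'$, $j\ge N$, are bounded, as integration by parts shows, and so they belong to $\cF_\cC$. Hence $J:\cF_\cC\to\C^{k+2}$ is onto and has a nontrivial kernel. Thus $J(\cB_\cC)$ is a compact convex body, and (a) says that $J(F)$ lies on its boundary.

\emph{(a) $\Leftrightarrow$ (b).} If (a) holds, then (b) follows from uniqueness in Theorem \ref{main}. If $J(F)$ is an interior point, then $J(F)=J(f)$ for some $f\in\cF_\cC$ with $\|f\|_\infty<1$. Adding small elements of the kernel of $J$ to $f$ shows that (b) fails.

\emph{(a) $\Rightarrow$ (c).} Let $F$ be nonconstant, and suppose first that $\cC$ is finite. In the proof of Lemma \ref{dual}, $\omega_0$ is now rational. So $\omega$ is meromorphic on $\overline\D$, with order $s\ge-(N+k+2)$ at $0$. The mapping $y$ is single-valued on $\D\setminus\{0\}$, and Lemma \ref{count} holds there.

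If $s=-1$ and $\omega$ had residue $\alpha$ at $0$, then $dy$ would have the period $2\pi i\big(\alpha+\overline{F(0)^2\alpha}\big)\ne0$. So $s\ne-1$. The expansion \eqref{local} holds at $0$, since logarithmic terms occur only for $s\le-2$ and are then absorbed in the error. Hence $y$ has index at least $-(N+k+1)$ at $0$. For small $r$, Lemma \ref{count} gives
\[
|\cE|-\cE(0)\le-\big(1+N+\cE(0)-(N+k+1)\big),
\]
that is, $|\cE|\le k$.

For infinite $\cC$, let finite sets $\cC_n$ with $\cC_n(0)=N$ increase to $\cC$. By uniqueness, the solutions for $L$ and $\cC_n$ converge to $F$. Hurwitz's theorem gives $|\cE|\le k$, and $F$ is maximal by Theorem \ref{main}.

\emph{(c) $\Rightarrow$ (a).} Constants are clear. Since (a) for $k$ implies (a) for $k+1$, we may assume that $|\cE|=k$. Let $X$ be the compact set of all functions satisfying (a). By (b), $J$ maps $X$ homeomorphically onto a sphere of dimension $2k+3$. Let $X_0\subset X$ consist of the nonconstant functions with exactly $k$ additional critical points. It is open in $X$ by Hurwitz's theorem and the implication just proved.

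The set $X_0$ is not empty. Let $\cC'$ be $\cC$ with $k$ further copies of $0$, and let $f$ maximize $\Re f^{(N+k+1)}(0)$ over $\cB_{\cC'}$. A norm-preserving extension of this functional from $\cF_{\cC'}$ to $\cF_\cC$ has the form \eqref{jet}. So $f\in X_0$.

For a maximal Blaschke product $f$ with exactly $k$ additional critical points, let $p_f$ be the monic polynomial with these zeros, and put
\[
\Phi(f):=\Big(p_f,\ f(0),\ \arg\frac{f'}{z^Np_f}\Big|_{z=0}\Big)\in Y:=\mathcal P_k\times\D\times(\mathbb R/2\pi\mathbb Z).
\]
Here $\mathcal P_k\subset\C^k$ is the domain of monic polynomials of degree $k$ with all zeros in $\D$. So $Y$ is a connected manifold of dimension $2k+3$. A maximal Blaschke product is determined by its critical set up to an automorphism, so $\Phi$ is injective. It is continuous on $X_0$, and $\Phi(X_0)$ is open by invariance of domain.

If $f_j\in X_0$ and $\Phi(f_j)$ converges in $Y$, then a subsequence of $(f_j)$ converges to some $f\in X$ with $|f(0)|<1$. This $f$ is nonconstant, and $f\in X_0$ by Hurwitz's theorem. So $\Phi(X_0)$ is also closed, and equals $Y$. In particular $\Phi(F)\in\Phi(X_0)$, whence $F\in X_0$. \qed

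\subsection{Proof of Theorem \ref{inv}}

We need three results of Ivrii.
\begin{itemize}
\item[(I1)] For $0\ne H\in A^2_1$ and bounded boundary data, the equation $\Delta u=4|H|^2e^{2u}$ has a solution which is the Poisson integral of the data minus the Green potential of the right-hand side \cite[Theorem 2.1 and its proof]{I1}.
\item[(I2)] For $0\ne H\in A^2_1$ there is an inner function $I$ with $[I']=[H]$ \cite[Theorem 1.1]{I2}.
\item[(I3)] If $f,g:\D\to\D$ are nonconstant, $\crit f=\crit g$ and $(1-|g|^2)|f'/g'|$ is bounded, then $f'\in[g']$ \cite[Theorem 3.1]{I2}.
\end{itemize}
The last assertion of the following lemma is contained in \cite[Section 3]{I1}, whose argument we adapt.

\begin{lemma}\label{approx}
Let $I$ be a nonconstant inner function, let nonconstant finite Blaschke products $I_n$ converge locally uniformly to $I$, and put $\cC_n=\crit I_n$. Then every $f\in\cB_{[I']}$ is a locally uniform limit of functions $f_n\in\cB_{\cC_n}$. In particular, $\lambda_f\le\lambda_I$ if $f$ is nonconstant.
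\end{lemma}

\begin{proof}
We may assume that $f$ is nonconstant and $\|f\|_\infty<1$. As all $I_n$ and $I$ are inner, $I_n\to I$ in $H^2$, and so $I_n'\to I'$ in $A^2_1$. Hence there are polynomials $p_n\ne0$ with $H_n:=p_nI_n'\to f'$ in $A^2_1$.

The bounded function $u=-\log(1-|f|^2)$ solves $\Delta u=4|f'|^2e^{2u}$. Let $u_n$ be the solution from (I1) for $H_n$ with the same boundary values. By Kato's inequality,
\[
\Delta|u_n-u|\ge-\rho_n,\qquad\rho_n:=4e^{2\sup u}\,\big||H_n|^2-|f'|^2\big| .
\]
Since $u_n-u$ is a difference of Green potentials, it follows that $|u_n-u|$ is at most the Green potential of $\rho_n$. As $\iint\rho_n(1-|z|^2)\,dA\to0$, we get $u_n\to u$ in $L^1(\D)$.

By Liouville's theorem, $|H_n|e^{u_n}|dz|=\lambda_{f_n}$ with $f_n\in\cB_{\cC_n}$ and $f_n(0)=0$. Every limit function of $(f_n)$ induces the pseudometric $\lambda_f$. So $f_n\to f$ after postcomposition with suitable automorphisms. Finally, $\lambda_{f_n}\le\lambda_{I_n}$ by Lemma \ref{metric}(a).
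\end{proof}

{\bf Proof of Theorem \ref{inv}.} The set $\cB_M$ is compact, since $M$ is weakly closed. So solutions exist, and uniqueness follows as before once all solutions are known to be inner. A nonconstant solution $F$ is also a solution for $[F']\subset M$. We may therefore assume that $M$ is singly generated. By (I2), $M=[I']$ with $I$ inner. Choose $I_n$ and $\cC_n$ as in Lemma \ref{approx}, using Carath\'eodory's approximation theorem.

Let $\ell=\Re L(F)$, define $P$ by \eqref{pen}, and let $F_n$ maximize $P$ over $\cB_{\cC_n}$. By Lemma \ref{approx}, $\liminf P(F_n)\ge\ell$. A subsequence of $(F_n)$ converges to some $F_*$ with $P(F_*)\ge\ell$. If $F_*\in\cB_M$, then $F_*=F$. In particular $F_*$ is nonconstant, since $\cB_M$ contains the constants of modulus at most $1$.

As in Section 3.1, Proposition \ref{bound} applies. By Lemma \ref{metric}(a), $\lambda_{F_n}\le\lambda_{I_n}\le e^{G_{\cE_n}}\lambda_{F_n}$. With \eqref{green} we obtain
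\begin{equation}\label{sandwich}
\crit F_*=\crit I+\cE,\qquad|B|\,\lambda_I\le\lambda_{F_*}\le\lambda_I,
\end{equation}
where $B$ is a finite Blaschke product with zero set $\cE$, so that $|B|=e^{-G_\cE}$.

The primitives of $F_*'/B$ and of $BI'$ are bounded, by integration by parts. In view of \eqref{sandwich}, we can apply (I3) to small multiples of them, with $g=I$ and $g=F_*$ respectively. This gives $F_*'/B\in[I']$ and $BI'\in[F_*']$. Multiplication by $B$ is bounded below on $A^2_1$, so $[F_*']=BM\subset M$. Hence $F_*=F$.

By (I2), $[F']=[\tilde I']$ for an inner function $\tilde I$, and then $\crit\tilde I=\crit F$. Lemma \ref{approx} and \eqref{sandwich} give
\[
\lambda_F\le\lambda_{\tilde I}\le\lambda_I\le e^{G_\cE}\lambda_F .
\]
By Lemma \ref{metric}(b) and Liouville's theorem, $F$ is $\tilde I$ followed by an automorphism. So $F$ is inner. \qed

\section{More general regions}

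We now drop the assumption that $\Omega$ is finite and prove Theorem \ref{counter}. The first lemma shows that critical points can force bounded functions to take the same values on different sheets. It is a planar counterpart of Myrberg's phenomenon \cite{Myr}, where branch points of an infinite-genus surface have this effect.

\begin{lemma}\label{rigid}
There is an entire function $Q$ with the following properties.
\begin{itemize}
\item[(a)] The set $W:=\{|Q|>1\}$ is connected. Two components $O_1,O_2$ of $\{|Q|<3\}$ are Jordan domains with disjoint closures, and $Q$ maps each of them conformally onto $\{|w|<3\}$.
\item[(b)] If $\psi\in H^\infty(W)$ and $\psi'$ vanishes at the zeros of $Q'$ in $W$, then $\psi=\varphi(1/Q)$ on $\{|Q|>2\}$, with $\varphi$ analytic in $\{|w|<1/2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_k=2^k$, $R_0=1$ and
\[
Q(z):=4(z^2-1)\prod_{k\ge1}\big(1-(z/R_k)^{q_k}\big),
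\]
where $R_1,R_2,\dots$ are chosen successively, very large and with $R_{k+1}\ge R_k^{q_k+1}$. On $|z|\le2$ the function $Q$ is close to $4(z^2-1)$, which gives $O_1$ and $O_2$. The circles $\gamma_k=\{|z|=2R_k\}$, $k\ge0$, lie in $W$. Since $W$ has no bounded component, it is connected.

Fix $k\ge1$ and write $q=q_k$, $R=R_k$, $\zeta=z/R$. Constants implied by $O(\cdot)$ may depend on $k$ and $R_1,\dots,R_{k-1}$, but not on $R$, the later radii, or $\psi$. The factors of $Q$ before the $k$-th form a polynomial of degree $q$ whose modulus is at least $12$ for $|z|\ge2R_{k-1}$. The factors after the $k$-th have a product of modulus between $1/2$ and $2$ for $|z|\le R_{k+1}/2$. Hence the annulus
\[
A_k:=\{2R_{k-1}\le|z|\le R_{k+1}/2\}
\]
lies in $W$, except for $q$ disks of radius $O(R^{-q})$, in the variable $\zeta$, about the roots of $\zeta^q=1$. Also, as $R\to\infty$, the function $R^{-q}Q(R\zeta)$ tends to a nonzero multiple of $\zeta^q(1-\zeta^q)$ on $|\zeta|\le3$. So $Q'$ has $q$ zeros in $W$ which tend to the roots of $\zeta^q=1/2$.

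Let $\psi$ be as in (b) with $|\psi|\le1$. Let $v$ be the sum of the principal parts of $\psi$ at the $q$ small disks, given by Cauchy integrals over circles of radius $O(R^{-q})$. Then $v(\infty)=0$, and $v=O(R^{-q})$ at any fixed distance from the roots of unity. The function $\psi-v=\sum_{j\in\mathbb Z}a_j\zeta^j$ is analytic on $A_k$ and bounded by $2$. Thus
\[
|a_j|\le2(2R^{-q})^j,\qquad|a_{-j}|\le2(2R_{k-1}/R)^j\qquad(j\ge1).
\]
On $1/2\le|\zeta|\le3$, away from the roots of unity, we therefore have
\[
\psi=a_0+\sum_{j=1}^{q-1}a_{-j}\zeta^{-j}+O(R^{-q}),
\]
and this may be differentiated in $\zeta$. The derivative vanishes at the $q$ zeros of $Q'$ found above. Any $q-1$ of them give a Vandermonde system with bounded inverse, so $a_{-1},\dots,a_{-(q-1)}$ are $O(R^{-q})$.

Let $c_k$ be the mean of $\psi$ over $\gamma_k$. Then $c_k=a_0$ and $c_{k-1}=a_0+v(0)$. So there is $\delta_k=O(R^{-q})$ with
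\[
|\psi-c_k|\le\delta_k\ \text{ on }\gamma_k,\qquad|c_k-c_{k-1}|\le\delta_k .
\]
Since $Q=O(R^q)$ on $\gamma_k$, we can take $R_k$ so large that $\delta_k|Q|^{1-1/k}\le1$ on $\gamma_k$ and, for $k\ge2$, $\delta_k\le\delta_{k-1}/2$. This completes the choice of $Q$.

Now $c=\lim c_k$ exists, $|c|\le1$, and $|\psi-c|\,|Q|^{1-1/k}\le2$ on $\gamma_k$. The same bound holds in the limit at $\partial W$. By the maximum principle it holds in the part of $W$ inside $\gamma_k$. Letting $k\to\infty$, we see that $\psi_1:=(\psi-c)Q/2$ is bounded by $1$ in $W$. Its derivative again vanishes at the zeros of $Q'$. Iteration gives
\[
\psi=\sum_{j<m}d_j(2/Q)^j+(2/Q)^m\psi_m,\qquad|d_j|\le1,\quad|\psi_m|\le1,
\]
and (b) follows as $m\to\infty$.
\end{proof}

By Koebe's theorem, every noncompact planar Riemann surface is conformally a plane domain. A \emph{configuration} $(S,\Omega,\cC,f_1,f_2)$ consists of the following data: such a surface $S$; a domain $\Omega\Subset S$ with a marked point $p$ and a local coordinate at $p$; a finite set $\cC\subset\Omega$; and analytic maps $f_j:S\to\D$ with $f_j(p)=0$, $f_j'(p)=1$ and $df_j=0$ on $\cC$.

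\begin{lemma}\label{step}
For each configuration and each $\eta>0$ there is a configuration $(\tilde S,\tilde\Omega,\tilde\cC,\tilde f_1,\tilde f_2)$, with the same marked point and coordinate, such that $\Omega\subset\tilde\Omega$, $\tilde\cC\cap\Omega=\cC$, $|\tilde f_j-f_j|<\eta$ on $\Omega$, and
\[
|\psi'(p)|\le1+3\eta\qquad\text{for all }\psi\in\cB_{\tilde\cC}(\tilde\Omega).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: doubling the marked point.} Choose a coordinate disk $\{|w|\le1\}$ in $S\setminus\overline\Omega$, and take two copies of $S\setminus\{|w|\le1/3\}$. For $i=1,2$, identify the annulus $\{1/3<|w|<1\}$ of the $i$-th copy with $O_i\cap W$ by $w=1/Q$. The resulting Riemann surface $S^\#$ is planar, because each copy is attached to $W$ along a single annulus. Define $\Pi:S^\#\to S$ as the identity on both copies and by $w=1/Q$ on $W$.

We regard $\Omega$ as a subset of the first copy. Let $p'$ be the point corresponding to $p$ in the second copy, with the same local coordinate. Let $\cC^\#$ consist of $\cC$ and the zeros of $Q'$ in $W$. The differentials of $g_j:=f_j\circ\Pi$ vanish on $\cC^\#$.

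By Lemma \ref{rigid} and the identity theorem, every $\psi\in\cF_{\cC^\#}(S^\#)$ takes the same values on both copies. By Montel's theorem there is therefore a domain $U\Subset S^\#$, containing $\overline\Omega$ and $p'$, such that
\begin{equation}\label{close}
|\psi'(p)-\psi'(p')|<\eta\qquad\text{for all }\psi\in\cB_{\cC^\#\cap U}(U).
\end{equation}
Fix a domain $U'$ with $U\Subset U'\Subset S^\#$. Realize $S^\#$ as a domain in the $\zeta$-plane such that $p'=0$ and $d\zeta$ agrees at $p'$ with the differential of the given coordinate.

\emph{Step 2: bounding the derivative at $p'$.} Let $1<\kappa'<\kappa:=1+\eta$. For small $\eps>0$ put
\[
\tilde S:=U'\setminus\{|\zeta|\le\kappa'\eps^2\},\quad
\tilde\Omega:=U\setminus\{|\zeta|\le\kappa\eps^2\},\quad
\tilde\cC:=(\cC^\#\cap U)+\{\eps\}.
\]
By Hermite interpolation, choose $\chi=1/\zeta+\text{polynomial}$, independent of $\eps$, with $\chi(p)=\chi'(p)=0$ and $d\chi=0$ on $\cC^\#\cap U$. Let
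\[
\tilde f_j:=g_j+t_j\chi,\qquad t_j:=-g_j'(\eps)/\chi'(\eps)=\eps^2(1+O(\eps)).
\]
Then $d\tilde f_j=0$ on $\tilde\cC$. On $\tilde S$ we have $|\tilde f_j|\le\sup_{U'}|g_j|+O(\eps)$ for $|\zeta|\ge\eps$, and $|\tilde f_j|\le1/\kappa'+O(\eps)$ for $|\zeta|\le\eps$. So for small $\eps$ we have a configuration with $|\tilde f_j-f_j|<\eta$ on $\Omega$.

Let $\psi\in\cB_{\tilde\cC}(\tilde\Omega)$, and let $v=\sum_{m\ge1}a_m\zeta^{-m}$ be the principal part of its Laurent series at $0$. Then $|a_m|\le(\kappa\eps^2)^m$. Hence $v=O(\eps^2)$ outside any fixed neighborhood of $0$, and $|v'(\eps)|\le\kappa+O(\eps)$. The function $\psi-v$ is analytic in $U$ and bounded by $1+O(\eps^2)$, and its derivative at $\eps$ is $-v'(\eps)$.

As $\eps\to0$, every limit $\psi_0$ of such functions lies in $\cB_{\cC^\#\cap U}(U)$ and satisfies $|\psi_0'(p')|\le\kappa$. By \eqref{close}, $|\psi_0'(p)|<1+2\eta$. This gives the required bound for small $\eps$.
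\end{proof}

{\bf Proof of Theorem \ref{counter}.} Start with $S_0=\{|z|<1/2\}$, $\Omega_0=\{|z|<1/4\}$, $p=0$, $\cC_0=\emptyset$ and the functions $z$ and $z+z^2$. Apply Lemma \ref{step} repeatedly, with $\eta=2^{-n}/1000$ in the $n$-th step. The increasing union $\Omega=\bigcup\Omega_n$ is a noncompact planar surface. We realize it as a plane domain with $p=0$, without changing derivatives at $p$. The set $\cC=\bigcup\cC_n$ is discrete in $\Omega$.

The two sequences of functions converge to $f_1,f_2\in\cB_\cC$ with $f_j'(0)=1$. They are different, because they are within $1/500$ of $z$ and $z+z^2$ on $\Omega_0$. Every $\psi\in\cB_\cC$ restricts to an element of $\cB_{\cC_n}(\Omega_n)$ for all $n$, so $|\psi'(0)|\le1$. Thus $f_1$ and $f_2$ are both extremal.

It remains to make $\cC$ an exact critical set. Enlarge $\cC$ to the common part of $\crit f_1$ and $\crit f_2$; both functions stay extremal. For all but countably many $t$, the derivative of $f_1+tf_2$ has exactly the prescribed order at each point of $\cC$ and does not vanish at $0$. Fix such a $t$, and delete the other critical points of $f_1+tf_2$ from $\Omega$. They are removable for bounded functions, so the extremal problem is unchanged. Now $\cC=\crit(f_1+tf_2)$. \qed

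\section{Further remarks and open problems}

\begin{remark}
Theorem \ref{main} needs the connectedness of $\Omega\setminus K$. In the annulus $\{r<|z|<1\}$, with $\cC=\emptyset$, the Laurent coefficient of $z$ has norm $1$. It is maximized by $f(z)=z$, which does not lift to an inner function.
\end{remark}

\begin{remark}[Nevanlinna--Pick interpolation]
Suppose that finitely many values and derivatives are prescribed at points of a finite bordered surface, and that some function in $\cB_\cC$ has these data. Then so does a unimodular constant or a maximal Blaschke product with finitely many additional critical points.

Indeed, $\cF_\cC$ is infinite-dimensional, so some further derivative functional is independent of the given ones on $\cF_\cC$. Maximize its real part among the interpolants in $\cB_\cC$. Under all these functionals together, the maximizer is mapped to a relative boundary point of the convex image of $\cB_\cC$. It therefore solves a problem \eqref{ex}.
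\end{remark}

In a multiply connected domain, our bound for $|\cE|$ comes from compactness and is not explicit. We have no analogue of Theorem \ref{coef} there.

\begin{problem}
In Corollary \ref{cor}, can $|\cE|$ be bounded in terms of $n$ alone when $n\ge2$?
\end{problem}

\begin{problem}
Which infinitely connected plane domains have a unique extremal function for every $H^\infty(\Omega)$ critical set?
\end{problem}

\end{document}
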